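# The approximability of hub labeling with unique shortest paths and with hierarchical labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hub Labeling in two settings that arise in applications. On graphs with unique shortest paths and shortest-path diameter $D$, the best known approximation ratio was $O(\log D)$, and it was open whether a constant is possible. We give an $O(\log^{(k)} D)$-approximation for every fixed $k$, where $\log^{(k)}$ is the $k$-fold iterated logarithm, and we prove that no constant ratio is possible unless $\mathrm P=\mathrm{NP}$. For hierarchical labelings, it was open whether a polylogarithmic ratio is possible. We prove that the problem is NP-hard to approximate within $n^{1/2-\varepsilon}$, for every $\ell_p$-cost. The exponent $1/2$ is optimal.

## 1 Introduction

A hub labeling answers shortest-path queries without looking at the graph. Every vertex stores its distances to a few other vertices, its hubs, and the distance between $u$ and $v$ is the minimum of $d(u,w)+d(w,v)$ over their common hubs $w$. The framework is due to Cohen et al. [CHKZ03] and Gavoille et al. [GPPR04], and it underlies some of the fastest distance indexes for road and social networks [ADGW12, AIY13]. Space and query time depend on the sizes of the labels, so we would like to know how well the smallest labeling can be approximated.

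**Definition 1.1 (Hub Labeling).** Let $G=(V,E)$ be a connected undirected graph with positive edge lengths, and let $n=|V|$. A *hub labeling* is a family of sets $H_u\subseteq V$ such that, for all $u,v\in V$ (possibly equal), $H_u\cap H_v$ contains a vertex of a shortest $u$–$v$ path. It is *hierarchical* if $V$ has a linear order in which every $w\in H_u\setminus\{u\}$ precedes $u$. Its *$\ell_p$-cost* is the $\ell_p$-norm of $(|H_u|)_{u\in V}$. The problems $\mathrm{HL}_p$ and $\mathrm{HHL}_p$ ask for a hub labeling and a hierarchical hub labeling, respectively, of minimum $\ell_p$-cost.

On general graphs, $\mathrm{HL}_p$ has an $O(\log n)$-approximation for every $p\in[1,\infty]$ [CHKZ03, BGGN16]. Angelidakis, Makarychev and Oparin [AMO17] proved matching hardness for $p=1$ and $p=\infty$. These results miss two features of the applications.

First, shortest paths in road networks are essentially unique, while the hardness proof relies on ties. For unique shortest paths, [AMO17] gives an $O(\log D)$-approximation, where $D$ is the largest number of edges on a shortest path. The first open problem in the thesis of Angelidakis [Ang18, Chapter 4] asks whether a constant ratio is possible.

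Second, the labelings computed in practice are hierarchical. Babenko et al. [BGKSW15] proved that $\mathrm{HHL}_1$ is NP-hard, that the greedy algorithm has ratio $O(\sqrt n\log n)$, and that it can be off by $\Omega(\sqrt n)$. They asked whether some other algorithm has a polylogarithmic ratio, a question repeated in [Ang18].

**Our results.** We answer both questions. With unique shortest paths, the optimal ratio is unbounded, but it grows more slowly than every fixed iterate of the logarithm.

**Theorem 1.2.** *For every fixed $k\ge1$, there is a randomized polynomial-time algorithm for $\mathrm{HL}_1$ on graphs with unique shortest paths that always returns a hub labeling, of expected cost $O(\log^{(k)}D)\cdot OPT$.*

**Theorem 1.3.** *For every constant $C$, it is NP-hard to approximate $\mathrm{HL}_1$ within a factor $C$ on graphs with unique shortest paths.*

For hierarchical labelings, the exponent achieved by the greedy algorithm cannot be improved.

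**Theorem 1.4.** *For every $\varepsilon>0$, it is NP-hard to distinguish graphs that have a hierarchical hub labeling with all labels of size at most $n^{1/2+\varepsilon}$ from graphs in which every hierarchical hub labeling has average label size at least $n^{1-\varepsilon}$. This holds for unweighted graphs, and also for graphs with unique shortest paths and $D=O(1)$.*

Thus $\mathrm{HHL}_p$ is NP-hard to approximate within $n^{1/2-\varepsilon}$ for every $p\in[1,\infty]$. Proposition 5.1 gives an $O(\sqrt n\log n)$-approximation for every $p$.

**Techniques and related work.** Our algorithm starts from the pre-hubs of [AMO17], which keep one consequence of the LP constraint for a pair $u,v$: their pre-hubs cross. We keep more, namely that they alternate many times. Given enough alternations, a random ranking either yields a common hub or shrinks the relevant path to logarithmic length, and we repeat. The dichotomy behind this step is the one in the Erdős–Hajnal stepping-up lemma. To identify the alternating vertices cheaply, we use the interval chains of Alon et al. [AKNSS08].

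Theorem 1.3 places all candidate hubs on one path. It combines parallel repetition [Raz98], the subset gadget of Lund and Yannakakis [LY94], and random increasing sequences whose subsequences are indistinguishable.

Theorem 1.4 is a reduction from the minimum key problem for Horn systems, arranged to lose nothing in the exponent. The published lower bounds for keys and related problems [DS04, CNW16, BBČKM20] are too weak for this purpose, so we prove the one we need. Encoding a witness by a list-recoverable code follows Umans [Uma99], whose circuits need not be monotone. Hashing inside a monotone circuit appears in the work of Marx [Mar13].

**Organization of material.** Section 2 fixes notation. Sections 3, 4 and 5 prove Theorems 1.2, 1.3 and 1.4, respectively, and can be read independently. Section 6 lists open problems.

## 2 Preliminaries

### 2.1 Definitions

Let $S_{uv}$ be the set of vertices on shortest $u$–$v$ paths. When shortest paths are unique, $P_{uv}$ is the shortest $u$–$v$ path and $T_u$ is the shortest-path tree rooted at $u$.

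For $x\ge1$, let $\lambda_0(x)=x$ and $\lambda_k(x)=1+\ln\lambda_{k-1}(x)$. We use $\lambda_k$ as our version of $\log^{(k)}$. It is increasing and concave, and $\lambda_{k+1}^{\,c}=O(\lambda_k)$ for fixed $c$ and $k$.

To *break ties* in a graph with integer lengths, we multiply all lengths by $2^{|E|}$ and add $2^{j-1}$ to the $j$-th edge. Shortest paths become unique, and each of them was a shortest path before.

### 2.2 The linear programming relaxation

We use the relaxation of [AMO17], which can be solved in polynomial time:
$$
\min \sum_{u,w}x_{uw}\qquad\text{s.t.}\qquad \sum_{w\in S_{uv}}\min\{x_{uw},x_{vw}\}\ge1\quad\forall u,v\in V,\qquad x\ge0. \tag{LP}
$$

### 2.3 Canonical labelings

The *canonical labeling* of a linear order on $V$ puts $w$ in $H_u$ exactly when $w$ is the first vertex of $S_{uw}$ [ADGW12]. It is a hierarchical hub labeling, because the first vertex $w$ of $S_{uv}$ is also first in the subsets $S_{uw}$ and $S_{vw}$.

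## 3 Hub labeling on graphs with unique shortest paths

In this section we prove Theorem 1.2. Hidden constants depend only on $k$ and on the constant parameters of the lemmas.

### 3.1 Alternating marks

**Lemma 3.1.** *Let $x$ be feasible for (LP), and let $0<\delta\le1$. We can compute sets $M_u$ with $|M_u|\le\delta^{-1}\sum_wx_{uw}$ such that every path $P_{uv}$ contains either a vertex of $M_u\cap M_v$, or more than $1/\delta$ distinct vertices that belong alternately to $M_u$ and $M_v$.*

*Proof.* We run the pre-hub procedure of [AMO17] with threshold $\delta$. Give each vertex $w$ of $T_u$ mass $x_{uw}$, and process the tree bottom-up. If the mass remaining in the subtree of $w$ is at least $\delta$, add $w$ to $M_u$ and delete that mass. This gives the size bound. A downward path that avoids $M_u$ has original mass less than $\delta$, since all of its mass is still present when its top vertex is processed.

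Suppose that $P_{uv}$ avoids $M_u\cap M_v$. Its marked vertices form maximal runs with the same owner, $u$ or $v$. Cut $P_{uv}$ into subpaths, one for each run. Each subpath avoids $M_u$ or $M_v$, so it contributes less than $\delta$ to the LP constraint of $u,v$. Hence there are more than $1/\delta$ runs. ∎

### 3.2 Agreeing on a hub

**Definition 3.2 (Windows).** A *window* is a sequence of distinct vertices, divided into nonempty consecutive *blocks*. Two windows are *$t$-staggered* if there are nonempty sequences $Z_1,\dots,Z_t$, called *atoms*, such that the concatenations $Z_1Z_2,Z_3Z_4,\dots$ are consecutive blocks of one window and $Z_2Z_3,Z_4Z_5,\dots$ are consecutive blocks of the other.

Let $\pi_1,\dots,\pi_k$ be independent uniformly random rankings of $V$. For a window $W$, we define vertex sets $F_j(W)$ recursively. The set $F_0(W)$ consists of all vertices of $W$.

For $j\ge1$, a *$j$-scan* of $W$ chooses a block and a direction. It reads that block and all further blocks in that direction, and keeps the vertices that are $\pi_j$-higher than every vertex read earlier. The kept vertices, in their original order and blocks, form a window once empty blocks are dropped. The set $F_j(W)$ consists of the $\pi_j$-highest vertex of each block of $W$, together with $F_{j-1}(W')$ for every result $W'$ of a $j$-scan.

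**Lemma 3.3.** *Let $t_0=3$ and $t_j=2t_{j-1}+4$.*

1. *If $W$ and $\widetilde W$ are $t_j$-staggered, then for every choice of rankings, $F_j(W)\cap F_j(\widetilde W)$ contains a vertex of an atom.*
2. *If $W$ has $\ell$ vertices and $O(1)$ blocks, then $\mathbb E|F_j(W)|=O(\lambda_j(\ell))$.*

*Proof.* We prove both parts by induction on $j$.

(1) For $j=0$, the atom $Z_2$ lies in both windows. For $j\ge1$, let $z_i$ be the $\pi_j$-highest vertex of $Z_i$. If some $z_i$ with $1<i<t_j$ is higher than $z_{i-1}$ and $z_{i+1}$, then it is the highest vertex of both blocks $Z_{i-1}Z_i$ and $Z_iZ_{i+1}$, and we are done.

Otherwise, the sequence $z_1,\dots,z_{t_j}$ first decreases and then increases, so it has a monotone run $z_a,\dots,z_b$ with at least $t_j/2$ terms. The definitions are invariant under reversal, so assume that the run increases. Scan forward in one window from the block $Z_aZ_{a+1}$, and in the other from the block $Z_{a+1}Z_{a+2}$.

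For $a+2\le i\le b$, let $Z_i'$ consist of the vertices of $Z_i$ that are higher than all earlier vertices of $Z_{a+1}\cdots Z_i$. It contains $z_i$. Since $z_{a+1}$ is higher than all of $Z_a$, either scan keeps exactly $Z_i'$ when it reads $Z_i$. So the two results are staggered with atoms $Z'_{a+2},\dots,Z'_b$. There are at least $t_j/2-2=t_{j-1}$ of these, and the induction hypothesis applies.

(2) The case $j=0$ is trivial. There are $O(1)$ scans. A scan keeps the $i$-th vertex it reads with probability $1/i$, so it keeps at most $1+\ln\ell$ vertices in expectation. Its result is independent of $\pi_1,\dots,\pi_{j-1}$. By induction and concavity, it contributes $O(\lambda_{j-1}(1+\ln\ell))=O(\lambda_j(\ell))$ vertices in expectation. ∎

### 3.3 Choosing few windows

The alternating vertices of Lemma 3.1 depend on both $u$ and $v$, and $u$ cannot afford a window for every tuple of its marks. We now show that a nearly linear number of tuples suffices.

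An *$s$-chain* in $[N]$ is a partition of an interval of $[N]$ into $s$ nonempty intervals. A $c$-element set *stabs* the chain if its elements lie in $c$ different intervals. The next lemma is a weak form of a theorem of [AKNSS08]; we include a proof.

**Lemma 3.4.** *For all $c,k\ge1$ there is an $s$ such that, for every $N$, we can compute a family of $O(N\lambda_k(N))$ $c$-element sets that stabs every $s$-chain in $[N]$.*

*Proof.* We construct $O(N\lambda_j(N)^c)$ sets that stab all $s_j$-chains, by induction on $j$. The lemma is the case $j=k+1$.

For $j=1$, fix a balanced binary search tree on $[N]$, and take all $c$-element sets that lie on a downward path. Let $s_1=2^c-1$. Given an $s_1$-chain, select its element closest to the root, which is an ancestor of all its other elements. Discard the interval of that element, and all intervals on the side that has fewer. At least $2^{c-1}-1$ intervals remain. Repeating this, we select $c$ elements on a downward path, in different intervals.

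For the inductive step, let $B=\lceil\lambda_1(N)^c\rceil$. Use the first construction on the multiples of $B$, which takes $O(N)$ sets. Use the $j$-th construction on each maximal run of non-multiples, which takes $O(N\lambda_j(B)^c)=O(N\lambda_{j+1}(N)^c)$ sets in total.

Let $s_{j+1}=2^c(s_j+1)$, and consider an $s_{j+1}$-chain. If at least $2^c-1$ of its intervals contain a multiple of $B$, then the first family stabs it. Otherwise, some $s_j$ consecutive intervals lie in one run, and the family of that run stabs it. ∎

**Lemma 3.5.** *For all $c,k\ge1$ there is an $s=s(c,k)$ with the following property. Given a rooted tree of depth at most $D$ and a set $M$ of its vertices, we can compute a family $\mathcal W$ of $O(|M|\lambda_k(D))$ sets, each consisting of at most $c$ vertices of a downward path. Whenever $m_1,\dots,m_s\in M$ lie in this order on a downward path, some member of $\mathcal W$ consists of vertices $a_1,\dots,a_c$, in this order on the path from $m_1$ to $m_s$, such that each subpath from $a_j$ to $a_{j+1}$ contains at least two of the $m_i$.*

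*Proof.* List $M$ in preorder and split the list into groups of $D+1$ consecutive vertices; the last group may be smaller. Add to each group the ancestors in $M$ of its first vertex. A group now contains all ancestors in $M$ of all its members. Each group has at most $2D+1$ vertices. Their total size is at most $2|M|$, since nothing is added to the first group.

Apply Lemma 3.4 with parameter $2c$ to each group, listed in preorder. For each resulting set $z_1<\dots<z_{2c}$, let $b_j$ be the lowest common ancestor of $z_j$ and $z_{2c}$, and put $\{b_1,b_3,\dots,b_{2c-1}\}$ in $\mathcal W$.

Given $m_1,\dots,m_s$, consider a group that contains $m_s$, and hence all the $m_i$. Its preorder intervals $[m_1,m_2),\dots,[m_{s-1},m_s),\{m_s\}$ form an $s$-chain. Let $z_1,\dots,z_{2c}$ stab the intervals numbered $i_1<\dots<i_{2c}$.

For $j<2c$, the vertex $z_j$ is in the subtree of $m_{i_j}$ but not in that of $m_{i_j+1}$, while $z_{2c}$ is in both. So $b_j$ lies on the path from $m_{i_j}$ to the parent of $m_{i_j+1}$. Therefore the path from $b_j$ to $b_{j+2}$ contains the two distinct vertices $m_{i_j+1}$ and $m_{i_{j+2}}$. ∎

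### 3.4 The algorithm

Set $c_2=t_k$, $s_2=s(c_2,k)$, $c_1=s_2+1$, $s_1=s(c_1,k)$ and $\delta=1/(2s_1)$.

**Algorithm 1** ($\mathrm{HL}_1$ on graphs with unique shortest paths)

1. Solve (LP), and compute the sets $M_u$ of Lemma 3.1.
2. For each $u$, apply Lemma 3.5 to $T_u$ and $M_u$, once with $c_1$ and once with $c_2$.
3. For each subset of size at least 2 of each resulting set, and each of the two directions along its path, list the subset in that direction as $a_1,a_2,\dots$. Form the window of $u$ whose blocks are the half-open paths $[a_1,a_2),[a_2,a_3),\dots$.
4. Draw $\pi_1,\dots,\pi_k$. Let $H_u$ be the union of $M_u$ and the sets $F_k(W)$ over all windows $W$ of $u$.

*Proof of Theorem 1.2.* The vertex $u$ has $O(|M_u|\lambda_k(D))$ windows, each with $O(1)$ blocks and at most $D$ vertices. By Lemmas 3.1 and 3.3, the expected cost is $O(\lambda_k(D)^2)$ times the LP value. Running the algorithm with $k+1$ in place of $k$ gives the stated ratio.

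We now check feasibility. Consider a pair $u,v$ such that $P_{uv}$ avoids $M_u\cap M_v$. By Lemma 3.1, $P_{uv}$ contains $s_1$ marks of $u$ with a mark of $v$ strictly between any two of them.

By Lemma 3.5, one of the sets of $u$ consists of $c_1$ vertices $a_i$ of $P_{uv}$ with a mark of $v$ strictly between any two. Choose one such mark in each of the $s_2$ gaps, and apply Lemma 3.5 to them in $T_v$. One of the sets of $v$ then consists of $c_2$ vertices $b_j$ with some $a_i$ strictly between any two.

Thus $P_{uv}$ contains distinct vertices $b_1,a'_1,b_2,a_2',\dots,b_{c_2}$ in this order, where the $a'_j$ are among the $a_i$. Step 3 forms a window of $u$ from the $a_j'$ and a window of $v$ from the $b_j$, both directed from $u$ to $v$. They are staggered, with the $2c_2-2\ge t_k$ atoms $[b_1,a'_1),[a'_1,b_2),\dots$. By Lemma 3.3, $u$ and $v$ have a common hub on $P_{uv}$. ∎

## 4 Hardness of approximation with unique shortest paths

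In this section we prove Theorem 1.3. We first show that Hub Labeling contains a problem on a single path, and then prove that this problem is hard.

### 4.1 Labeling a line

**Definition 4.1 (Line Labeling).** We are given an integer $L$, a set of $R$ *roles*, each of them *left* or *right*, and a position $\mathrm{pos}(u)\in[L]$ for each role. We are also given *demands* $(u,v)$, with $u$ left, $v$ right and $\mathrm{pos}(u)\le\mathrm{pos}(v)$. We must choose a set $h_u\subseteq[L]$ for each role so that $h_u\cap h_v$ meets $[\mathrm{pos}(u),\mathrm{pos}(v)]$ for every demand. The cost is $\sum_u|h_u|$.

**Lemma 4.2.** *Given an instance with optimum $OPT$, we can construct, in time polynomial in $R$ and $L$, a number $\Lambda$ and a graph with unique shortest paths whose optimal $\mathrm{HL}_1$ cost lies between $\Lambda\cdot OPT$ and $\Lambda(OPT+R+2)$.*

*Proof.* Take a prime $q\ge(R+L+4)^2$ of polynomial size. Let $\Lambda=q^2(q+1)$ and $M=10L$. The graph has three kinds of vertices.

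- For each of the $q^2+q$ affine lines $\ell$ of $\mathbb F_q^2$, there is a *track*: a path $(\ell,1),\dots,(\ell,L)$ with unit edges.
- For each role $u$ and point $\xi\in\mathbb F_q^2$, there is a *client* $(u,\xi)$. It is joined to $(\ell,\mathrm{pos}(u))$ for every $\ell\ni\xi$, by an edge of length $M$.
- There are at most $R+3$ *shields*. The first is joined to all track vertices, by edges of length $L$. The second is joined to all left clients, and the third to all right clients. For each left role $u$, one more shield is joined to the clients of $u$ and to the clients of every right role $v$ for which $(u,v)$ is not a demand. All edges between shields and clients have length $M-1$.

Passing through a client costs at least $2M-2$, and changing tracks through the first shield costs $2L$. So the shortest paths are as follows.

- Two track vertices are joined along their track if they share one, and through a shield otherwise.
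- A client reaches a track vertex along that track if it is attached to it, and through a shield otherwise.
- Two clients whose roles do not form a demand are joined through a shield, at distance $2M-2$.
- Two clients whose roles form a demand have no adjacent shield in common. They are joined along a track attached to both, which is unique if their points differ.

Now break ties.

*Upper bound.* Take an optimal solution $h$. Every vertex stores itself and all shields. A track vertex also stores its track. A client $(u,\xi)$ also stores $(\ell,j)$ for all $\ell\ni\xi$ and $j\in h_u\cup\{\mathrm{pos}(u)\}$. This covers all the paths listed above. The entries of the last kind number at most $\Lambda(OPT+R)$, and by the choice of $q$ the others number at most $2\Lambda$.

*Lower bound.* Take any hub labeling. Choose a random line $\ell$, and assign to the roles random distinct points $\xi_u\in\ell$. Let $h_u$ be the set of $j$ such that $(u,\xi_u)$ stores $(\ell,j)$. If a demand $(u,v)$ is not satisfied, then one of its two chosen clients stores the other. We repair it by adding $\mathrm{pos}(u)$ to both sets.

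A label entry that is a track vertex is used with probability at most $1/\Lambda$. An entry that is a client is used with probability at most $1/(q^2(q^2-1))\le1/(2\Lambda)$, and then costs 2. So the expected cost is at most $1/\Lambda$ times the cost of the labeling. ∎

### 4.2 Two tools

The first tool hides the rank of a point in an increasing sequence. Distributions of this kind are known; see, e.g., [GST23].

**Lemma 4.3.** *For all $m$ and $\varepsilon>0$, there are an $L$ and a distribution with rational probabilities on sequences $\sigma_1<\dots<\sigma_{m+1}$ in $[L]$ with the following property. For any two index sets $I,I'$ of equal size, the subsequences $\sigma_I$ and $\sigma_{I'}$ are within total variation distance $\varepsilon$.*

*Proof.* Consider the zero-sum game in which one player picks $\sigma$, the other picks functions $f_{I,I'}:[L]^{|I|}\to[0,1]$, and the first pays $\sum_{I,I'}\big(f_{I,I'}(\sigma_I)-f_{I,I'}(\sigma_{I'})\big)$. Let $L$ be large in terms of $m$ and $\varepsilon$. For any fixed functions, Ramsey's theorem gives $m+1$ points on whose increasing tuples every function is constant up to as small an error as we need. The payment is then at most $\varepsilon/2$. By the minimax theorem, some distribution of $\sigma$ makes the sum of all the total variation distances at most $\varepsilon/2$. A small perturbation makes it rational. ∎

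The second tool is a two-prover game. By the PCP theorem, the following problem is NP-hard for some $\delta>0$; see, e.g., the clause–variable game in [Fei98]. We are given a simple bipartite graph of bounded degree with sides $X$ and $Y$, and a map $\pi_e:\Sigma_X\to\Sigma_Y$ for each edge, where the alphabets are fixed. In the YES case, some labeling of the vertices satisfies all the maps. In the NO case, every labeling violates at least a $\delta$ fraction of them.

We modify the usual game. The verifier picks a random edge $e=(x,y)$ and two independent uniform *centers* $w,w'\in\{x,y\}$. The first prover receives $(x,w)$ and answers $\alpha$. The second receives $(y,w')$ and answers $\beta$. They win if $\pi_e(\alpha)=\beta$.

With probability $1/4$ we have $w=x$ and $w'=y$, which is the usual game. So in the NO case the value is at most $1-\delta/4$. By the parallel repetition theorem [Raz98], the $r$-fold repetition then has value $2^{-\Omega(r)}$.

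From now on $e,x,y,w,\alpha,\beta$ denote $r$-tuples, and $\pi_e$ acts coordinatewise. Given the center $w$, the question $x$ is uniform on a set $X(w)$ and $y$ is uniform on a set $Y(w)$. The sizes of these sets are bounded in terms of $r$.

### 4.3 The construction

The *labels* of $e=(x,y)$ are the pairs $(x,\alpha)$ and $(y,\beta)$. There are $a=|\Sigma_X|^r+|\Sigma_Y|^r$ of them. We say that $(x,\alpha)$ lies *over* $\pi_e(\alpha)$, and that $(y,\beta)$ lies over $\beta$.

Let $t$ be a common multiple of all $|X(w)|$ and $|Y(w)|$, and let $m=at$. The constants $r$, $t$ and $\varepsilon$ are fixed below. Consider the following experiment.

1. Pick $e$ and a center $w$ as in the repeated game.
2. Pick $\sigma$ from the distribution of Lemma 4.3.
3. Pick a uniformly random partition $\rho$ of $[m]$ into named *rows*. There is a row of size $t/|X(w)|$ for each $(x',\alpha)$ with $x'\in X(w)$, and a row of size $t/|Y(w)|$ for each $(y',\beta)$ with $y'\in Y(w)$.
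4. Pick a uniformly random $S\subseteq\Sigma_Y^r$. Call a label $(x,\alpha)$ of $e$ *active* if $\pi_e(\alpha)\in S$, and a label $(y,\beta)$ of $e$ *active* if $\beta\notin S$.
5. For each active label, independently, pick a uniformly random index $i$ in its row. We say that $i$ is *used*. Let $A$ be the map that sends the label to the point $\sigma_i$.

The outcome defines a left role $u=(e,S,A)$, whose position is the smallest point of $A$, and a right role $v=(w,\sigma,\rho)$, whose position is $\sigma_{m+1}-1$. The demands are the pairs $(u,v)$ that occur with positive probability.

We give $u$ weight $\Pr[u]$ and $v$ weight $\Pr[v]/t$, so that the weighted cost of a solution is $\mathbb E|h_u|+\mathbb E|h_v|/t$. The total weight is at most 2.

**Lemma 4.4.** *In the YES case, there is a solution of weighted cost 3.*

*Proof.* Fix a satisfying labeling, and call the labels that agree with it *correct*. A right role takes the $2t$ points $\sigma_i$ whose indices lie in the rows of correct labels. Exactly one of the two correct labels of $e$ is active, and a left role takes the point that $A$ assigns to it. For every demand, this point lies in both sets and between the two positions. ∎

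### 4.4 Soundness

**Lemma 4.5.** *For every integer $C\ge1$, we can choose $r$, $t$ and $\varepsilon$ so that, in the NO case, every solution has weighted cost greater than $C$.*

*Proof.* Let
$$\gamma=2^{-32C},\qquad K=32C/\gamma,\qquad \theta=\gamma/(128C).$$
These depend only on $C$. We take $r$ large in terms of $C$, then $t$ large in terms of $r$, and $\varepsilon=\gamma/(32(a+1)K)$. Suppose that a solution has weighted cost at most $C$. We derive a strategy for the repeated game.

For each $h\in h_u$, the role $u$ *names* the label with the largest point at most $h$ and the label with the smallest point greater than $h$, when these exist. For each $h\in h_v$ with $\sigma_j\le h<\sigma_{j+1}$, the role $v$ *marks* the indices $j$ and $j+1$.

Call an outcome *clean* if $|h_u|\le K$ and no $h\in h_u$ lies in an interval $[\sigma_j,\sigma_{j+1})$ with both $j$ and $j+1$ unused. In a clean outcome, consider the common hub of the demand $(u,v)$. It lies in some interval $[\sigma_j,\sigma_{j+1})$, and one of $j,j+1$ is used. Hence:

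$(\ast)$ *In a clean outcome, $u$ names a label whose used index is marked by $v$.*

**Claim 4.6.** *The outcome is clean with probability at least $1-\gamma/16$.*

*Proof.* By Markov's inequality, $|h_u|>K$ with probability at most $\gamma/32$. Fix all random choices except $\sigma$, and consider a maximal run $f,\dots,g$ of unused indices in $[m+1]$. By Lemma 4.3, the pairs $(A,\sigma_f)$ and $(A,\sigma_g)$ are within total variation distance $\varepsilon$.

Let $N(A,z)$ be the number of $h\in h_u$ with $h\ge z$ if $|h_u|\le K$, and 0 otherwise. Then $\mathbb E[N(A,\sigma_f)-N(A,\sigma_g)]\le K\varepsilon$. This bounds the probability that $|h_u|\le K$ and $h_u$ meets $[\sigma_f,\sigma_g)$. There are at most $a+1$ runs, and $(a+1)K\varepsilon=\gamma/32$. ∎

Let $\omega=(e,w,\sigma,\rho)$ be the outcome of steps 1–3. Call a label of $e$ *heavy* if $v$ marks at least half of its row. Let $\mu_\omega$ be the sum, over the labels of $e$, of the marked fractions of their rows. Define
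$$\psi_\omega(\beta)=\Pr\big[\,|h_u|\le K\text{ and $u$ names a label over }\beta\ \big|\ \omega\,\big].$$

Given $e,w,\sigma,S$, the used indices form a uniformly random injection from the active labels to $[m]$. So $\varphi_{e,\sigma}(\beta)=\mathbb E[\psi_\omega(\beta)\mid e,w,\sigma]$ does not depend on $w$. Call $\beta$ *popular* if $\varphi_{e,\sigma}(\beta)\ge\theta$. Since $\sum_\beta\varphi_{e,\sigma}(\beta)\le2K$, at most $2K/\theta$ values are popular for each pair $e,\sigma$.

**Claim 4.7.** *With probability at least $1/2$, $\omega$ is good, in the following sense:*

1. *$\mu_\omega\le8C$;*
2. *$\Pr[\text{not clean}\mid\omega]\le\gamma/2$;*
3. *$\psi_\omega(\beta)\le\varphi_{e,\sigma}(\beta)+\theta$ for all $\beta$.*

*Proof.* The row sizes were chosen so that $\mathbb E[\mu_\omega\mid v]$ is the number of marked indices in $[m]$ divided by $t$. This is at most $2|h_v|/t$. So $\mathbb E\mu_\omega\le2C$, and (1) fails with probability at most $1/4$. By Claim 4.6, (2) fails with probability at most $1/8$.

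For (3), fix $e,w,\sigma$, and run steps 4–5 twice, independently, with the same random $\rho$. The two runs share an index with probability $O(1/t)$, where the constant depends on $r$. Given the two sets $S$, and given that no index is shared, the used indices form a uniformly random pair of injections with disjoint images, by symmetry. Two independent uniform injections have disjoint images with probability $1-O(1/t)$, and then have this same law.

Hence $\psi_\omega(\beta)$ has conditional variance $O(1/t)$. By Chebyshev's inequality and a union bound over $\beta$, (3) fails with probability at most $1/8$ for large $t$. ∎

**Claim 4.8.** *If $\omega$ is good, then $e$ has at most $16C$ heavy labels, and some popular $\beta$ has both a heavy $x$-label and a heavy $y$-label over it.*

*Proof.* The first statement follows from (1). Suppose that the second fails. Then the requirements on $S$ that make every heavy label over a popular value inactive are consistent. They hold with probability at least $2^{-16C}$.

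Given $S$, the used indices avoid the marks in all rows of non-heavy labels with probability at least $4^{-\mu_\omega}\ge2^{-16C}$, because $1-\mu\ge4^{-\mu}$ for $0\le\mu\le1/2$. So, by (2), with probability at least $\gamma/2$ both events occur and the outcome is clean.

In that case, $(\ast)$ shows that $u$ names a heavy active label, which must lie over an unpopular value. By (3), this has probability at most $16C\cdot2\theta=\gamma/4$, a contradiction. ∎

We now give the strategy. The provers share a random $\sigma$. Each prover draws a private partition for the center it received, which determines a right role. It answers with a uniformly random heavy label of its own question, if there is one.

Fix $e$ and $\sigma$. Let $g(\beta)$ be the conditional probability that $\omega$ is good and that both a heavy $x$-label and a heavy $y$-label lie over $\beta$. Each prover answers with a label over $\beta$ with probability at least $g(\beta)/(16C)$, and the two answers are independent. By Claim 4.8, the sum of $g$ over the popular values is at least $s=\Pr[\omega\text{ is good}\mid e,\sigma]$.

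By Cauchy–Schwarz, the provers win with probability at least $s^2\theta/(2K(16C)^2)$. Since $\mathbb Es\ge1/2$, the repeated game has value at least $\theta/(8K(16C)^2)$. This depends only on $C$, which is a contradiction for large $r$. ∎

*Proof of Theorem 1.3.* The parameters $r,t,\varepsilon,L$ are constants. So there are polynomially many roles, and their weights have a common denominator $Q$ of polynomial size. Replace each role by $Q$ times its weight many identical copies. The optimum is multiplied by $Q$, since all copies of a role may use the smallest of their sets. The number of roles is now at most $2Q$.

By Lemmas 4.2, 4.4 and 4.5, the optimal $\mathrm{HL}_1$ cost is at most $7Q\Lambda$ in the YES case and greater than $CQ\Lambda$ in the NO case. The constant $C$ is arbitrary. ∎

## 5 Hierarchical hub labeling

### 5.1 An $O(\sqrt n\log n)$-approximation algorithm for $\mathrm{HHL}_p$

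For $p=1$, the following ratio is due to [BGKSW15].

**Proposition 5.1.** *For every $p\in[1,\infty]$, $\mathrm{HHL}_p$ has an $O(\sqrt n\log n)$-approximation algorithm.*

*Proof.* Let $H$ be an $O(\log n)$-approximate solution of $\mathrm{HL}_p$ [BGGN16], with average label size $\bar h$. At most $\bar h\sqrt n$ vertices lie in more than $\sqrt n$ labels. Call them *frequent*, put them first, and take the canonical labeling $H'$.

If $w\in H'_u$ is not frequent, then $S_{uw}$ has no frequent vertex. So $u$ and $w$ share a non-frequent hub in $H$. There are at most $\sqrt n\,|H_u|$ such vertices $w$. Hence $|H'_u|\le\sqrt n(\bar h+|H_u|)$, and the $\ell_p$-cost grows by a factor of at most $2\sqrt n$. ∎

### 5.2 From keys to hierarchical labelings

A *Horn system* consists of variables and rules $B\to z$, where the *body* $B$ is a nonempty set of variables and the *head* $z$ is a variable. A rule derives its head once its whole body has been derived. A *key* is a set of variables from which all variables can be derived, and $\kappa$ is the minimum size of a key.

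The *dependency graph* has an arc from each body variable to the head of its rule. We call the system *simple* if:

- every variable $z$ is the head of exactly two rules $r_z^1,r_z^2$, which may be duplicates of each other;
- every body has at most two variables;
- the dependency graph has out-degree at most 2 and no directed cycle of length at most 2.

We prove the next lemma in Section 5.3.

**Lemma 5.2.** *For every $\varepsilon>0$, it is NP-hard to distinguish simple systems on $m$ variables with $\kappa\le m^\varepsilon$ from those with $\kappa\ge m^{1-\varepsilon}$.*

**Lemma 5.3.** *From a simple system on $m$ variables, we can construct a graph with $\Theta(m^2)$ vertices in which some hierarchical hub labeling has maximum label size $O(\kappa m)$, and every hierarchical hub labeling has average label size $\Omega(\kappa m)$. The graph can be chosen unweighted, or with unique shortest paths and $D=O(1)$.*

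Theorem 1.4 follows at once from these two lemmas.

*Proof of Lemma 5.3.* The dependency graph has bounded degree. Color the variables with $O(1)$ colors so that distinct variables at undirected distance at most 2 get different colors. A rule is *$c$-visible* if its body contains a variable of color $c$. That variable is then unique, and the head does not have color $c$.

The graph has three kinds of vertices.

- There is a *rule vertex* $(r,i)$ for every rule $r$ and $i\in[m]$. The *block* $(z,i)$ is the pair $\{(r^1_z,i),(r^2_z,i)\}$.
- There is a *client* $(c,i,j)$ for every color $c$ and $i,j\in[m]$. Its *own blocks* are the blocks $(z,i)$ with $z$ of color $c$.
- There is a *shield* $s_0$, and a shield $s_c$ for every color $c$.

We choose the edges so that no two clients are adjacent and the following properties hold for every client $v=(c,i,j)$.

- **(P1)** If $r$ is $c$-visible through the body variable $z$, and $y=(r,i')$, then $S_{vy}$ consists of $v$, $y$ and the block $(z,i)$.
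- **(P2)** For every other rule vertex $y$ outside the own blocks of $v$, the set $S_{vy}$ contains a shield.
- **(P3)** For every rule vertex $y$, the set $S_{yy'}$ contains a shield for all but $O(m)$ rule vertices $y'$.

*The unweighted graph.* Join $(r',i)$ to $(r,i')$, for all $i,i'$, whenever the head of $r'$ is in the body of $r$. Join each client to the vertices of its own blocks. Join $s_0$ to all rule vertices. Join $s_c$ to the clients of color $c$ and to the vertices of all rules that are not $c$-visible.

Properties (P2) and (P3) follow from the paths of length 2 through $s_c$ and $s_0$. In (P1), $v$ and $y$ are not adjacent, and the two vertices of the block $(z,i)$ are common neighbors. Any other common neighbor would belong to a rule whose head $z'$ has color $c$ and whose body contains the head of $r$. The coloring forces $z'=z$, which would give a directed cycle of length 2.

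*The graph with unique shortest paths.* We use the following edges.

| Edge | Length |
|---|---|
| between the two vertices of a block | 2 |
| a *link* from $(r^2_z,i)$ to $(r,i')$, for $z$ in the body of $r$ and all $i,i'$ | 20 |
| from $(c,i,j)$ to $(r^1_z,i)$, for $z$ of color $c$ | 200 |
| from $s_0$ to each rule vertex | 15 |
| from $s_c$ to each client of color $c$ | 100 |
| from $s_c$ to $(r,i)$, if $r$ is not $c$-visible but the other rule with its head is | 123 |
| from $s_c$ to $(r,i)$, if neither rule with the head of $r$ is $c$-visible | 110 |

Consider a shield-free path of length at most 223 from $v$ to a rule vertex outside its own blocks. It enters an own block and uses exactly one link, so its length is at least 220. Suppose that it ends in a block whose variable is the head of a $c$-visible rule, with body variable $z$ of color $c$. By the coloring and the absence of 2-cycles, the link must leave from $(r_z^2,i)$. The path then reaches a vertex of a $c$-visible rule at length 222, and cannot continue.

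For (P1), every path from $v$ to $y$ through a shield has length at least $223+2$ or $210+20$. So the path of length 222 is the unique shortest path.

For (P2), the path through $s_c$ has length 210 or 223. In either case, the argument above shows that it is strictly shorter than every shield-free path.

For (P3), the path through $s_0$ has length 30. A shield-free path of length at most 30 has at most one link, and only $O(m)$ vertices can be reached in this way.

Now break ties. All three properties survive. We have $D=O(1)$, since all distances were bounded by a constant.

*Upper bound.* Take a minimum key, and call the rules $r_z^1$ with $z$ in the key *paid*. By forward chaining, we can list all rules, starting with the paid ones, so that each body variable of an unpaid rule is the head of an earlier rule. Order the vertices as follows: the shields, then the rule vertices in the order of their rules, then the clients. Take the canonical labeling.

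A shield has $O(1)$ hubs. A rule vertex has $O(m)$ hubs, by (P3). By (P1) and (P2), a client stores only itself, shields, vertices of its own blocks, and vertices of paid rules. So it has $O(\kappa m)$ hubs.

*Lower bound.* Take a hierarchical hub labeling and its order. For $z$ in the body of $r$, call $(z,r,i,i')$ an *inversion* if $(r,i')$ precedes both vertices of the block $(z,i)$.

Given an inversion, let $c$ be the color of $z$, and let $j\in[m]$. By (P1), the hub that covers $(c,i,j)$ and $(r,i')$ must be one of these two vertices, so one of them stores the other. These pairs are distinct for different inversions and values of $j$. Hence the total label size is at least $m$ times the number of inversions.

Choose an independent uniform $i_z\in[m]$ for every variable $z$. Order the rules by the positions of the vertices $(r,i_{\mathrm{head}(r)})$. Call $r$ *bad* if $(z,r,i_z,i_{\mathrm{head}(r)})$ is an inversion for some $z$ in its body. If $r$ is not bad, then each of its body variables is the head of an earlier rule. So the heads of the bad rules form a key.

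Each inversion is selected with probability $1/m^2$. Therefore there are at least $\kappa m^2$ inversions, and the total label size is at least $\kappa m^3$. ∎

### 5.3 Hardness of finding a small key

We reduce from positive 1-in-3 SAT [Sch78]. We may assume that there are $N$ variables and at most $N$ constraints, and that $N$ is large.

Fix $s\ge2$, a prime $q\in[N^s,2N^s]$, and a generator $g$ of $\mathbb F_q^*$. For $w\in\{0,1\}^N$ and $y\in\mathbb F_q$, let
$$f_w(Y)=\sum_iw_iY^{i-1},\qquad \phi_y(w)=\big(f_w(y),f_w(gy),\dots,f_w(g^{s-1}y)\big).$$
The $q$ pairs $(y,\phi_y(w))$ are the *symbols* of $w$. There are $\nu=q^{s+1}$ possible symbols. The next lemma is the list-recovery argument for folded Reed–Solomon codes of Guruswami and Rudra [GR08].

**Lemma 5.4.** *If $T$ is a set of fewer than $q^{s-1}$ symbols, then fewer than $q^s$ vectors $w$ have all their symbols in $T$.*

*Proof.* Let $h=\lfloor q/(2sN)\rfloor$. Consider the monomials in $Y,Z_1,\dots,Z_s$ with degree less than $q/2$ in $Y$ and less than $h$ in each $Z_i$. There are at least $(q/2)(q/(4sN))^s\ge q^{s-1}$ of them. So some nonzero linear combination $\Phi$ of them vanishes on $T$.

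If all symbols of $w$ are in $T$, then $\Phi(Y,f_w(Y),\dots,f_w(g^{s-1}Y))$ has $q$ roots and degree less than $q/2+shN\le q$. So it is zero.

The polynomial $Y^{q-1}-g$ is irreducible, since a root $\zeta$ has the $q-1$ distinct conjugates $\zeta^{q^i}=g^i\zeta$. In the field $\mathbb F_q(\zeta)$ we have $f_w(g^i\zeta)=f_w(\zeta)^{q^i}$. Hence $f_w(\zeta)$ is a root of $\Phi(\zeta,Z,Z^q,\dots,Z^{q^{s-1}})$. Since $h\le q$ and $\Phi$ has degree less than $q-1$ in $Y$, this polynomial in $Z$ is nonzero and has degree less than $q^s$. Distinct vectors $w$ give distinct roots. ∎

**Lemma 5.5.** *We can construct a circuit with at most $\nu^7$ binary AND and OR gates and no constants, whose $\nu$ inputs are the symbols. If the instance is satisfiable, it accepts some set of at most $q^2$ symbols. Otherwise, it rejects every set of fewer than $q^{s-1}$ symbols.*

*Proof.* A *test* $e$ is either an element $y\in\mathbb F_q$ or a constraint. For a constraint $e$, let $\phi_e(w)\in\mathbb F_q$ be the sum of its three variables. Every $\phi_e$ is linear in $w$.

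For $t\in[N]$, let $\mathrm{ok}_t(y,b)$ be the input $(y,b)$. For a constraint $e$, let $\mathrm{ok}_t(e,b)$ be true if $t<N$ or $b=1$, and false otherwise. Let $\mathbf 1_t$ be the $t$-th unit vector.

The circuit simulates the following search on the input set $T$. Start with $\mathcal L_0=\{0\}$. Let $\mathcal C_t=\mathcal L_{t-1}\cup(\mathcal L_{t-1}+\mathbf 1_t)$. Let $\mathcal L_t$ consist of the $w\in\mathcal C_t$ for which $\mathrm{ok}_t(e,\phi_e(w))$ holds for all tests $e$.

Take a prime $\ell$ with $2N^2q^{2s}<\ell\le4N^2q^{2s}$. For $x\in\mathbb F_\ell$, the *fingerprint* of $w$ is $\sum_iw_ix^{i-1}\in\mathbb F_\ell$. For each $x$ we build the following gates, indexed by fingerprints $a$, tests $e$ and values $b$. We set $G_0[a,e,b]$ to true exactly when $a=0$ and $b=0$, and
$$
\begin{aligned}
A_t[a,e,b]&=G_{t-1}[a,e,b]\vee G_{t-1}[a-x^{t-1},e,b-\phi_e(\mathbf 1_t)],\\
K_t[a]&=\textstyle\bigwedge_e\bigvee_b\big(A_t[a,e,b]\wedge\mathrm{ok}_t(e,b)\big),\\
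G_t[a,e,b]&=A_t[a,e,b]\wedge K_t[a].
\end{aligned}
$$
The output is the AND, over all $x$, of $\bigvee_aK_N[a]$. The size is $O(\ell^2N\nu)=O(\nu^6)$.

Suppose that $w$ is a satisfying assignment. Let $T$ consist of the symbols of its $N$ prefixes, padded with zeros, so that $|T|\le Nq\le q^2$. By induction on $t$, for every $x$, the gates indexed by the fingerprint and the test values of the $t$-th prefix are true. So the circuit accepts.

Now suppose that $|T|<q^{s-1}$. By Lemma 5.4, $|\mathcal C_t|\le2q^s$ for all $t$. Two distinct vectors have equal fingerprints for fewer than $N$ values of $x$. So at most $2N^2q^{2s}<\ell$ values of $x$ cause a collision inside some $\mathcal C_t$. Fix a value that causes none.

We claim that $G_t[a,e,b]$ is true exactly when some $w\in\mathcal L_t$ has fingerprint $a$ and $\phi_e(w)=b$. Assume this for $t-1$. Then $A_t$ describes $\mathcal C_t$ in the same way. At most one member of $\mathcal C_t$ has fingerprint $a$, so $K_t[a]$ is true exactly when this member exists and passes all tests. This proves the claim for $t$. If the circuit accepts, then $\mathcal L_N$ is nonempty, and the instance is satisfiable.

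Finally, take the OR of the output with the AND of all inputs, and propagate the constants. The result is not constant, since it accepts the full set and rejects the empty set. So no constants remain. ∎

*Proof of Lemma 5.2.* Fix $d\ge2$ and take $s=2d^2$, so that $\nu\ge(2q^{2d})^d$. Identify the symbols with $[\nu]$. A *line in direction $j$* is a set of $\nu$ points of $[\nu]^d$ that agree outside coordinate $j$.

We introduce variables $z^j_u$ for levels $j=0,\dots,d$ and points $u\in[\nu]^d$. For $j\ge1$, the variable $z_u^j$ is the output gate of its own copy of the circuit. The inputs of this copy are the variables of level $j-1$ on the line through $u$ in direction $j$. Every gate is a variable. An AND gate is the head of one rule, and an OR gate is the head of two.

Each $z^0_u$ is the head of one *feedback rule*. Its body consists of the variables of level $d$ on all $d$ lines through $u$. The total size of the system is at most $\nu^{d+8}$.

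*Satisfiable instances.* Let $T$ be an accepted set with $|T|\le q^2$, and start from the variables $z^0_u$ with $u\in T^d$. By induction, we derive every $z^j_u$ with $u_{j+1},\dots,u_d\in T$. This gives all of level $d$, then all of level 0 by feedback, and then every gate. So $\kappa\le q^{2d}\le\nu$.

*Unsatisfiable instances.* Let $M=\nu^{d-1}$, and let $S$ be any set of at most $M$ variables. Let $F$ be a set of at most $M$ variables of level 0. Derive everything possible from $S\cup F$ without the feedback rules. Let $a_j$ be the number of $u$ for which $z^j_u$ is derived, and let $s_j$ be the number of members of $S$ in the circuit copies of level $j$.

A copy that contains no member of $S$ derives its output only if at least $q^{s-1}=\nu/q^2$ of its inputs are derived. At most $q^2a_{j-1}/\nu$ lines in direction $j$ have that many, and each line feeds $\nu$ copies. Hence $a_j\le q^2a_{j-1}+s_j$, and so $a_d\le2q^{2d}M$.

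Let $U$ be the set of points whose feedback rules can now be applied. The projection of $U$ along each of the $d$ directions has size at most $a_d/\nu$. By the Loomis–Whitney inequality [LW49], $|U|^{d-1}$ is at most the product of these sizes. So
$$|U|^{d-1}\le(2q^{2d})^dM^d/\nu^d\le M^d/\nu^{d-1}=M^{d-1},$$
that is, $|U|\le M$.

Start with $F=\emptyset$ and repeatedly replace $F$ by $\{z^0_u:u\in U\}$. These sets increase, and they never have more than $M$ elements. Thus $S$ derives at most $2M<\nu^d$ variables of level 0, and $\kappa>\nu^{d-1}$.

*Making the system simple.* Replace each large body by a binary tree of two-variable rules. Distribute each variable to its occurrences through a binary tree of one-variable rules. Duplicate every rule that is the only one with its head.

This does not change $\kappa$. All new variables can be derived from the old ones. Conversely, in a key, a new variable in a tree of the first kind can be replaced by the head of that tree, and one in a tree of the second kind by its source. Every directed cycle passes through all levels, so it has length at least 3.

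The number $m$ of variables lies between $\nu^d$ and $\nu^{d+9}$. So either $\kappa\le m^{1/d}$ or $\kappa\ge m^{(d-1)/(d+9)}$. Taking $d$ large proves the lemma. ∎

## 6 Open problems

1. Theorems 1.2 and 1.3 do not determine the exact ratio for graphs with unique shortest paths. Is there an $O(\log^*D)$-approximation for $\mathrm{HL}_1$?
2. Our algorithm is analyzed in expectation. Can $\mathrm{HL}_\infty$ be approximated within $o(\log n)$ when shortest paths are unique?
3. The graphs of Lemma 5.3 have $\Theta(n^{3/2})$ edges. How well can hierarchical labelings be approximated on bounded-degree graphs, or on planar graphs?
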